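\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}

\newcommand{\eq}{\mathit{eq}}
\newcommand{\cc}{\mathit{cc}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\spl}[1]{\langle #1\rangle}

\newenvironment{proof}{\par \noindent {\bf Proof}.\ }{\hfill$\Box$ \par
\vspace{11pt}}

\begin{document}

\title{{\bf Covering line graphs with the fewest\\ equivalence relations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The equivalence number $\eq(X)$ of a graph $X$ is the least $k$ such
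  that $X$ is the union of $k$ subgraphs whose components are cliques.
  We determine it for every line graph. For $k\geq 3$, we prove that
  $\eq(L(G))\leq k$ if and only if $\chi(G)$ is at most the number of
  maximal intersecting families on a set of size $k$. We also describe
  the graphs with $\eq(L(G))\leq 2$. The previous bounds for general
  $G$ were a factor of about two apart.

  It follows that $\eq(L(G))$ equals the orientation covering number
  $\sigma(G)$, except for an explicit class of 3-colorable graphs.
  This proves a conjecture of Esperet, Gimbel and King in a strong
  form. Finally, we show that when $\chi(G)$ is large, covering $L(G)$
  with arbitrary chordal graphs saves at most one subgraph.
\end{abstract}

\section{Introduction}

How many equivalence relations are needed to produce a given reflexive
and symmetric relation as their union? In the language of graphs, an
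{\em equivalence subgraph} of $X$ is a subgraph whose components are
cliques, and we ask for the least number $\eq(X)$ of equivalence
subgraphs that together contain all edges of $X$. This {\em
  equivalence number} goes back to Duchet \cite{Duc79}, and Alon
\cite{Alo86} gave general bounds for it.

Our subject is the case where $X$ is the line graph $L(G)$ of a graph
$G$.\footnote{Graphs are finite and simple, logarithms are in base 2,
  and $[k]=\{1,\ldots,k\}$.} McClain \cite{McC13} computed
$\eq(L(K_n))$ for $n\leq 12$ and gave an upper bound of order $\log
n$. Esperet, Gimbel and King \cite{EGK10} found that the relevant
parameter is the chromatic number. They proved that for $\chi(G)\geq
3$,
$$\tfrac13\left(\lceil\log\log\chi(G)\rceil+1\right)\ \leq\ \eq(L(G))\ \leq\
2\left(\lceil\log\log\chi(G)\rceil+1\right).$$
Their tool was the {\em orientation covering number} $\sigma(G)$. This
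is the least size of an {\em orientation covering}, a collection of
orientations of $G$ such that any two distinct edges with a common end
both leave that end in one of the orientations. They showed that
$\eq(L(G))\leq\sigma(G)\leq 3\,\eq(L(G))$, and that
$\eq(L(G))=\sigma(G)$ if $G$ has no triangle. They conjectured that
$\sigma(G)\leq\eq(L(G))+1$ for every connected $G$ other than $K_3$.

The invariant $\sigma$ is now completely understood. A family of
subsets of $[k]$ is {\em intersecting} if any two members, equal or
not, have a common element. Let $\lambda(k)$ be the number of maximal
intersecting families on $[k]$. The sequence begins
$1,2,4,12,81,2646,1422564$, and
\begin{equation}\label{eq:lambda}
\log\lambda(k)\sim 2^k/\sqrt{2\pi k}
\end{equation}
(see \cite{BMMV13}). Ho\c{s}ten and Morris \cite{HM99} showed that
these numbers govern the order dimension of complete graphs, and Janzer
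\cite{Jan20} proved the following.

\begin{theorem}[Janzer]\label{th:janzer}
If $\chi(G)\geq 3$, then $\sigma(G)=\min\{k \mid \lambda(k)\geq\chi(G)\}$.
\end{theorem}

This gives $\eq(L(G))$ for triangle-free $G$, and an upper bound of
$(1+o(1))\log\log\chi(G)$ for all $G$. Less was known about lower
bounds in the presence of triangles. Rajendraprasad \cite{Raj16}
observed that the constant $\frac13$ above can be raised to $\frac12$,
and proved that $\eq(L(K_n))\geq\log\log n-o(1)$. To our knowledge, the
factor of two in the general case has remained. We remove the gap
entirely.

\begin{theorem}\label{th:main}
For every graph $G$ and every integer $k\geq 3$,
$$\eq(L(G))\leq k \quad\mbox{if and only if}\quad \chi(G)\leq\lambda(k).$$
\end{theorem}

The statement fails for $k\leq 2$, as $K_3$ shows. We treat that range
separately, and so obtain $\eq(L(G))$ for all $G$. The conjecture of
Esperet, Gimbel and King follows, as does the answer to a question of
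McClain on acyclic orientations. We also show that for large $\chi(G)$,
at least $\eq(L(G))-1$ chordal graphs are needed to cover $L(G)$.
Rajendraprasad \cite{Raj16} had suggested that this number should be
$\Omega(\log\log\chi(G))$.

Section~\ref{sec:cover} translates coverings of $L(G)$ into set systems
at the vertices of $G$. Section~\ref{sec:lists} proves
Theorem~\ref{th:main} by a list coloring argument, and then turns to
chordal graphs. Section~\ref{sec:small} deals with $k\leq 2$ and draws
the consequences.

\section{Covering incidence pairs with stars and triangles}\label{sec:cover}

A clique of $L(G)$ is a set of pairwise incident edges of $G$. It is
therefore a {\em star}, meaning a set of edges with a common end called
the {\em center}, or the edge set of a triangle. For a star with one
edge we designate either end as the center.

\begin{definition}
  A {\em $k$-cover} of $G$ is a sequence $\Pi_1,\ldots,\Pi_k$ of
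  partitions of $E(G)$ into stars and triangles, such that any two
  incident edges share a class in some $\Pi_i$. Given a $k$-cover and
  an edge $uv$, we let $A(u,v)$ be the set of indices $i$ for which the
  class of $uv$ in $\Pi_i$ is a star with center $u$.
\end{definition}

Thus $\eq(L(G))\leq k$ if and only if $G$ has a $k$-cover. A $k$-cover
of $G$ restricts to a $k$-cover of any subgraph. The sets $A(u,v)$ are
adapted from those used for orientations in \cite{EGK10,Jan20}. Two
properties are immediate from the definition.

\begin{observation}\label{obs:basic}
  In any $k$-cover, $A(u,v)\cap A(v,u)=\emptyset$ for every edge $uv$.
  If $v$ and $w$ are distinct neighbors of $u$ and $A(u,v)\cap
  A(u,w)=\emptyset$, then $uvw$ is a triangle that forms a class of
  some $\Pi_i$, and $i\notin A(u,v)\cup A(u,w)$.
\end{observation}

Write $\ol S=[k]\setminus S$. Recall that an intersecting family on
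$[k]$ is maximal if and only if it contains one of $S$ and $\ol S$ for
every $S\subseteq[k]$. The ``if'' part of Theorem~\ref{th:main} is due
to Janzer \cite{Jan20}. We repeat his construction because we will use
it again.

\begin{proposition}\label{prop:upper}
  If $\chi(G)\leq\lambda(k)$, then $\eq(L(G))\leq\sigma(G)\leq k$.
  Moreover, $G$ has a $k$-cover in which no two edges share a class in
  all $k$ partitions.
\end{proposition}

\begin{proof}
  Take a proper coloring $u\mapsto\F_u$ of $G$ by maximal intersecting
  families on $[k]$. For each edge $uv$ choose
  $S\in\F_u\setminus\F_v$, so that $\ol S\in\F_v$. In the $i$th
  orientation, let $uv$ leave $u$ if $i\in S$ and leave $v$ otherwise.
  As each $\F_u$ is intersecting, this is an orientation covering. In
  any orientation the out-stars partition $E(G)$, so every orientation
  covering yields a cover of the same size. In the present one we have
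  $A(u,v)\in\F_u$, and $A(u,v)\neq[k]$ because $A(v,u)\neq\emptyset$.
  The last assertion follows.
\end{proof}

Conversely, suppose that the sets $A(u,v)$ at each vertex $u$ form an
intersecting family. Extending these families to maximal ones gives a
proper $\lambda(k)$-coloring, which is how Theorem~\ref{th:janzer} is
proved. Triangles spoil this argument, since they allow disjoint sets
at a vertex, and even empty sets. Empty sets are the easier problem.

\begin{lemma}\label{lem:nonempty}
  Let $k\geq 3$ and let $G$ have minimum degree at least $\lambda(k)$.
  Then in any $k$-cover of $G$, all the sets $A(u,v)$ are nonempty.
\end{lemma}

\begin{proof}
  Suppose that $A(u,v)=\emptyset$. By Observation~\ref{obs:basic},
  $uvw$ is a class for every neighbor $w\neq v$ of $u$. These classes
  all contain $uv$, so they lie in different partitions, and
  $\deg(u)\leq k+1$. On the other hand $\lambda(k)\geq k+\binom k3$, as
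  we see from the families $\{S\mid i\in S\}$ for $i\in[k]$ and
  $\{S\mid |S\cap T|\geq 2\}$ for $|T|=3$. Hence $k=3$ and $\deg(u)=4$.
  In particular we have shown:
  \begin{quote}
    $(*)$\quad if $A(x,y)=\emptyset$, then $xy$ lies in a triangle
    class in all three partitions.
  \end{quote}

  Name the other neighbors of $u$ as $x_1,x_2,x_3$, with
  $uvx_i\in\Pi_i$. Let $\{i,j,\ell\}=[3]$. The edges $ux_i$ and $ux_j$
  do not share a class in $\Pi_i$ or in $\Pi_j$, so they share one in
  $\Pi_\ell$. This class is not a star with center $x_i$. Thus
  $A(x_i,u)$ contains no $\ell\neq i$, and it does not contain $i$
  either. By $(*)$, all classes containing $ux_i$ are triangles, and it
  follows that $ux_1x_2\in\Pi_3$. The same reasoning with $v$ in place
  of $u$ gives $vx_1x_2\in\Pi_3$. Now $x_1x_2$ lies in two classes of
  $\Pi_3$, a contradiction.
\end{proof}

\section{Intersecting families, splits and lists}\label{sec:lists}

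We now deal with disjoint sets. The idea is that a vertex at which many
sets are disjoint is compatible with many maximal intersecting
families. These families will form its list of colors, and we will show
that the lists are just long enough.

A {\em split} is an unordered pair $\spl S=\{S,\ol S\}$ with
$S\subseteq[k]$, and $S$ and $\ol S$ are its {\em sides}. Two splits
{\em cross} if each side of one meets each side of the other. Given an
intersecting family $\G$, a split is {\em free} if both sides are
nonempty and meet every member of $\G$. The next lemma is a case of the
known count of the vertices of a median graph by sets of pairwise
crossing splits (see \cite{DHHM97}). We include the short proof.

\begin{lemma}\label{lem:splits}
  Suppose that an intersecting family $\G$ on $[k]$ has $p$ free
  splits, and that $q$ unordered pairs of them cross. Then $\G$ lies in
  at least $1+p+q$ maximal intersecting families.
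\end{lemma}

\begin{proof}
  Fix a maximal intersecting family $\F\supseteq\G$. Take any set of
  pairwise crossing free splits, possibly empty, and let $\X$ consist
  of their sides that are not in $\F$. Then $\X$ is intersecting, and
  none of its members contains another. Put
  $$\F_\X=\{S\mid S\supseteq X\mbox{ for some }X\in\X\}\ \cup\
  \{S\in\F\mid S\cap X\neq\emptyset\mbox{ for all }X\in\X\}.$$
  This family is intersecting and contains $\G$. It is maximal, because
  for each $S\in\F$ either $S$ meets all members of $\X$ or $\ol S$
  contains one of them. Finally, $\X$ is the set of minimal members of
  $\F_\X\setminus\F$. So different sets of splits give different
  families, and it remains to count the sets of at most two splits.
\end{proof}

The following estimate is the heart of the proof. As usual, $\alpha(D)$
is the maximum size of a stable set of $D$.

\begin{lemma}\label{lem:count}
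  Let $(A_v)_{v\in V}$ be nonempty subsets of $[k]$, not necessarily
  distinct, and let $D$ be the graph on $V$ in which $v$ and $w$ are
  adjacent when $A_v\cap A_w=\emptyset$. Assume that $D$ has no
  isolated vertex, and that it has a proper edge coloring
  $c:E(D)\to[k]$ with $c(vw)\notin A_v\cup A_w$ for every edge $vw$.
  Let $\G$ be an intersecting family on $[k]$ whose members meet every
  $A_v$. Then $\G$ lies in at least $|V|+\alpha(D)$ maximal
  intersecting families.
\end{lemma}

\begin{proof}
  We may assume that $V\neq\emptyset$. Define $p$ and $q$ as in
  Lemma~\ref{lem:splits}, and note that a split is free whenever each
  side contains one of the sets $A_v$.

  Order $V$ linearly so that $|A_v|$ is nondecreasing, and let $f(v)$
  be the first neighbor of $v$ in this order. Put
  $$M_v=A_{f(v)}\cup\{c(vf(v))\}\qquad\mbox{and}\qquad
  g(v)=k-|A_v|-|A_{f(v)}|.$$
  Since $M_v$ is disjoint from $A_v$, the split $\spl{M_v}$ is free.
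  Let
  $$W_2=\{w\in f(V)\mid g(w)=2\}\qquad\mbox{and}\qquad
  W_3=\{w\in f(V)\mid g(w)\geq 3\}.$$

  \medskip\noindent{\em Step 1: if $v\neq v'$, then $M_v\not\subseteq
    M_{v'}$.} Suppose that $M_v\subseteq M_{v'}$. Then $A_{f(v)}$ is
  disjoint from $A_{v'}$, so $f(v)$ is a neighbor of $v'$ and
  $f(v')\leq f(v)$. Hence $|M_{v'}|\leq|M_v|$, and the two sets are
  equal. By symmetry $f(v)\leq f(v')$, so $f(v)$ and $f(v')$ are the
  same vertex $w$. Now $M_v=M_{v'}$ gives $c(vw)=c(v'w)$, and $v=v'$
  because $c$ is proper.

  \medskip\noindent{\em Step 2: the splits $\spl{M_v}$ with $v\in
    V\setminus W_2$ are distinct.} Suppose that
  $\spl{M_v}=\spl{M_{v'}}$ with $v\neq v'$. By Step 1,
  $M_v=\ol{M_{v'}}$. Writing $w=f(v)$ and $w'=f(v')$, we see that $[k]$
  is the disjoint union of $A_w$, $A_{w'}$, $\{c(vw)\}$ and
  $\{c(v'w')\}$. So $ww'$ is an edge of $D$, and its color is $c(vw)$
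  or $c(v'w')$. By symmetry we may assume the latter. As $c$ is proper,
  $v'=w$. Thus $v'\in f(V)$ and $g(v')=k-|A_w|-|A_{w'}|=2$, that is,
  $v'\in W_2$.

  \medskip\noindent{\em Step 3: $p\geq|V|+|W_3|$.} Consider the splits
  $\spl{A_w}$ with $w\in W_2\cup W_3$. They are free, since
  $\ol{A_w}\supseteq A_{f(w)}$. They are also distinct. Indeed, if
  $A_w=A_{w'}$ with $w<w'$, then $w$ and $w'$ have the same neighbors
  and so $w'\notin f(V)$. If $A_w=\ol{A_{w'}}$, then $ww'$ is an edge
  for which no color is available.

  Next, let $w=f(v)\in W_2\cup W_3$. We have $A_w\subsetneq M_v$, and
  $\ol{A_w}\supsetneq M_w$ because $g(w)\geq 2$. By Step 1, neither
  side of $\spl{A_w}$ is of the form $M_x$ with $x\in V$. Together with
  Step 2, this gives $(|V|-|W_2|)+|W_2|+|W_3|$ distinct free splits.

  \medskip\noindent{\em Step 4: $q+|W_3|\geq\alpha(D)-1$.} Let $I$ be a
  maximum stable set of $D$. For distinct $v,v'\in I$ we have
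  \begin{equation}\label{eq:miss}
  \ol{M_v}\cap\ol{M_{v'}}\ \supseteq\ A_v\cap A_{v'}\ \neq\ \emptyset.
  \end{equation}
  By Step 1, the splits $\spl{M_v}$ and $\spl{M_{v'}}$ are therefore
  distinct, and they cross whenever $M_v\cap M_{v'}\neq\emptyset$. Form
  a graph on $I$ by joining $v$ and $v'$ when $M_v\cap
  M_{v'}\neq\emptyset$, and let $s$ be its number of components. Then
  $q\geq|I|-s$, which suffices if $s=1$.

  If $s\geq 2$, choose vertices $v_1,\ldots,v_s$, one from each
  component, and let $w_j=f(v_j)$. The sets $M_{v_j}$ are pairwise
  disjoint, so the $w_j$ are distinct and pairwise adjacent in $D$. For
  $j\neq\ell$, (\ref{eq:miss}) gives $|M_{v_j}|+|M_{v_\ell}|\leq k-1$.
  Since $f(w_j)\leq w_\ell$, we obtain
  $$g(w_j)\ \geq\ k-|A_{w_j}|-|A_{w_\ell}|\ \geq\ 3.$$
  Hence $|W_3|\geq s$, and Step 4 is proved.

  \medskip Steps 3 and 4 give $1+p+q\geq|V|+\alpha(D)$, and
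  Lemma~\ref{lem:splits} applies.
\end{proof}

There is no slack in this lemma: equality holds for $k=3$, the two sets
$\{1\}$ and $\{2\}$, and $\G=\{\{1,2\}\}$. We can now prove the ``only
if'' part of Theorem~\ref{th:main}.

\begin{theorem}\label{th:lower}
If $k\geq 3$ and $G$ has a $k$-cover, then $\chi(G)\leq\lambda(k)$.
\end{theorem}

\begin{proof}
  Let $G$ be a counterexample with the fewest vertices, so that its
  minimum degree is at least $\lambda(k)$. Choose a $k$-cover of $G$
  with the smallest total number of triangle classes. By
  Lemma~\ref{lem:nonempty}, all the sets $A(u,v)$ are nonempty.

  Call a neighbor $v$ of $u$ {\em bad for $u$} if $A(u,v)\cap
  A(u,w)=\emptyset$ for some neighbor $w$ of $u$, and {\em good for
    $u$} otherwise. Let $D_u$ be the graph on the neighbors that are
  bad for $u$, with $v$ and $w$ adjacent when $A(u,v)\cap
  A(u,w)=\emptyset$. It has no isolated vertex. Give each edge $vw$ of
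  $D_u$ a color $i$ such that $uvw\in\Pi_i$, as provided by
  Observation~\ref{obs:basic}. This edge coloring is proper, because
  $uv$ lies in only one class of $\Pi_i$. Put
  $$d_u=|V(D_u)|\qquad\mbox{and}\qquad
  I_u=\{v\in V(D_u)\mid u\mbox{ is good for }v\}.$$

  We claim that $I_u$ is stable in $D_u$. Suppose that $v,w\in I_u$ are
  adjacent in $D_u$, with $uvw\in\Pi_i$. As $u$ is good for $v$, the
  edges $vu$ and $vw$ share a star in some partition, which cannot be
  $\Pi_i$. The same holds for $wu$ and $wv$. So we may replace the
  class $uvw$ of $\Pi_i$ by the two stars $\{uv,uw\}$ and $\{vw\}$.
  This gives a $k$-cover with fewer triangle classes, and the claim
  follows.

  Let $\G_u=\{A(u,v)\mid v\mbox{ is good for }u\}$. This family is
  intersecting, and its members meet every set $A(u,w)$. Let the list
  $\Lambda_u$ consist of the maximal intersecting families that contain
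  $\G_u$. We have
  \begin{equation}\label{eq:list}
  |\Lambda_u|\ \geq\ d_u+\max\{1,|I_u|\}.
  \end{equation}
  This is clear if $d_u=0$, and otherwise it follows from
  Lemma~\ref{lem:count} and the claim.

  Let $B$ be the spanning subgraph of $G$ formed by the edges $uv$ such
  that $v$ is bad for $u$ or $u$ is bad for $v$. For any other edge
  $uv$, the disjoint sets $A(u,v)$ and $A(v,u)$ belong to $\G_u$ and
  $\G_v$ respectively, so $\Lambda_u\cap\Lambda_v=\emptyset$. A proper
  coloring of $B$ from the lists would therefore be a proper
  $\lambda(k)$-coloring of $G$. So there is no such coloring, and we
  can take a minimal induced subgraph $H$ of $B$ that is not colorable
  from the lists. Then $H$ is connected, and
  $\deg_H(u)\geq|\Lambda_u|$ for each of its vertices $u$.

  Let each edge of $H$ distribute two units among its ends, as follows.
  If each end is bad for the other, both receive one unit. If $v\in
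  I_u$, then $uv$ gives both units to $u$. A vertex $u$ receives at
  most $d_u+|I_u|$ units in all. Summing over $V(H)$ and using
  (\ref{eq:list}), we get
  $$\sum_u\deg_H(u)\ \leq\ \sum_u(d_u+|I_u|)\ \leq\ \sum_u|\Lambda_u|\
  \leq\ \sum_u\deg_H(u).$$
  Equality must hold throughout. Thus for every $u\in V(H)$ we have
  $\deg_H(u)=|\Lambda_u|=d_u+|I_u|$, the set $I_u$ is nonempty by
  (\ref{eq:list}), and $uv\in E(H)$ for all $v\in I_u$.

  We finish with the greedy argument familiar from degree-choosability
  \cite{ERT80}. Choose $u$ such that $H-u$ is connected, and choose
  $v\in I_u$. The family $\G_u\cup\{A(u,v)\}$ is intersecting, so it
  lies in some $\F\in\Lambda_u$. Every member of $\Lambda_v$ contains
  $A(v,u)$, so $\F\notin\Lambda_v$. Give $u$ the color $\F$, and color
  the vertices of $H-u$ in nonincreasing order of their distance from
  $v$ in $H-u$. Each vertex other than $v$ still has an uncolored
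  neighbor when its turn comes, so a color in its list is available. A
  color is also available for $v$, since its neighbor $u$ blocks no
  member of $\Lambda_v$. We have colored $H$ from the lists, a
  contradiction.
\end{proof}

Theorem~\ref{th:main} now follows from Proposition~\ref{prop:upper} and
Theorem~\ref{th:lower}.

\subsection{Cliques versus chordal graphs}\label{sec:chordal}

Let $\tau(X)$ and $\cc(X)$ be the least number of interval graphs and
of chordal graphs, respectively, whose union is $X$. Clearly
$\cc(X)\leq\tau(X)\leq\eq(X)$. Rajendraprasad \cite{Raj16} proved that
$\cc(L(G))\geq\lceil\log\log\chi(G)\rceil+1$ for triangle-free $G$, and
that $\cc(L(K_n))\geq\log\log n-o(1)$. For general $G$ he used a
Ramsey-type theorem to show that $\cc(L(G))$ tends to infinity with
$\chi(G)$. We borrow his idea of orienting $G$ along a perfect
elimination ordering, but use a different rule.

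\begin{theorem}\label{th:chordal}
  If $L(G)$ is the union of $k\geq 1$ chordal graphs, then
  $\chi(G)\leq k\,2^{k+3}\lambda(k)$.
\end{theorem}

\begin{proof}
  Let the chordal graphs be $H_1,\ldots,H_k$, which we may take to be
  spanning. For each $i$, order $E(G)$ so that every $e$ forms a clique
  $Q_i(e)$ of $H_i$ with its earlier neighbors in $H_i$. In the $i$th
  orientation of $G$, let $e$ leave the center of $Q_i(e)$ if $Q_i(e)$
  is a star, and orient $e$ arbitrarily otherwise. Let $A(u,v)$ be the
  set of indices of the orientations in which $uv$ leaves $u$.

  Fix a vertex $u$. Let $J_i$ be the graph on the edges at $u$ in which
  $e$ and $f$ are adjacent if they are adjacent in $H_i$ and do not
  both leave $u$ in the $i$th orientation. Suppose that some $e$ has
  three earlier neighbors $f_1,f_2,f_3$ in $J_i$, listed in order. They
  all belong to the clique $Q_i(e)$. So $Q_i(e)$ and $Q_i(f_3)$ each
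  contain three edges at $u$, and both are stars with center $u$. Then
  $e$ and $f_3$ both leave $u$, a contradiction. Hence any $m\geq 2$
  vertices of $J_i$ span at most $2m-3$ edges.

  If $v\neq w$ and $A(u,v)\cap A(u,w)=\emptyset$, then $uv$ and $uw$
  are adjacent in some $J_i$. So among any $m\geq 2$ neighbors of $u$,
  at most $k(2m-3)$ pairs have disjoint sets. Call a set $S$ {\em heavy
    at $u$} if $A(u,v)=S$ for at least $4k$ neighbors $v$. The empty
  set is not heavy, since $\binom{4k}2>k(8k-3)$. Two distinct heavy
  sets are not disjoint, since $(4k)^2>k(16k-3)$. Thus the heavy sets
  at $u$ lie in a maximal intersecting family $\F_u$.

  If $A(u,v)$ is heavy at $u$ and $A(v,u)$ is heavy at $v$, then
  $\F_u\neq\F_v$. Let $G'$ be the subgraph formed by the remaining
  edges. Each vertex $u$ has fewer than $4k2^k$ neighbors $v$ for which
  $A(u,v)$ is not heavy at $u$. So every subgraph of $G'$ has average
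  degree less than $k2^{k+3}$, and $G'$ is $k2^{k+3}$-colorable. The
  product of such a coloring with $u\mapsto\F_u$ is a proper coloring
  of $G$.
\end{proof}

\begin{corollary}\label{cor:chordal}
  If $\chi(G)$ is larger than an absolute constant, then
  $$\eq(L(G))-1\ \leq\ \cc(L(G))\ \leq\ \tau(L(G))\ \leq\ \eq(L(G)).$$
  The term $-1$ cannot be removed, as
  $\tau(L(K_n))\leq k<\eq(L(K_n))$ whenever $k\geq 3$ and
  $n=\lambda(k)+1$.
\end{corollary}

\begin{proof}
  Let $k=\cc(L(G))$. If $\chi(G)$ is large, then so is $k$, by
  Theorem~\ref{th:chordal}. Then (\ref{eq:lambda}) gives
  $\chi(G)\leq k2^{k+3}\lambda(k)\leq\lambda(k+1)$, and
  $\eq(L(G))\leq k+1$ by Proposition~\ref{prop:upper}.

  Now let $k\geq 3$ and $n=\lambda(k)+1$, so that $\eq(L(K_n))>k$ by
  Theorem~\ref{th:main}. Give two vertices $u,u'$ of $K_n$ the color
  $\{S\mid 1\in S\}$, and use each other maximal intersecting family
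  once. Apply the construction of Proposition~\ref{prop:upper} to
  $K_n-uu'$. The set of edges at $u$ and the set of edges at $u'$ are
  both classes of $\Pi_1$. Add $uu'$ to both of these cliques. Two
  cliques sharing one vertex form an interval graph, so we obtain a
  covering of $L(K_n)$ by $k$ interval graphs.
\end{proof}

\section{Small values and consequences}\label{sec:small}

To {\em attach a triangle} at a vertex $a$ is to add two new vertices
$b,c$ and the edges $ab$, $ac$ and $bc$. Call $G$ {\em nearly
  bipartite} if it arises from a bipartite graph by attaching any
number of triangles, possibly none, at vertices of that graph. The next
statement can also be read off from the known description of line
graphs of bipartite multigraphs (see \cite{MR99}), but a direct proof
is short.

\begin{proposition}\label{prop:two}
We have $\eq(L(G))\leq 2$ if and only if $G$ is nearly bipartite.
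\end{proposition}

\begin{proof}
  Let $G$ arise from a bipartite graph with parts $V_1$ and $V_2$. Let
  $\Pi_i$ consist of the full stars of $G$ at the vertices of $V_i$,
  the triangles attached at vertices of $V_{3-i}$, and the remaining
  edges as singletons. This is a 2-cover.

  Conversely, take a 2-cover of $G$. Suppose that $G$ has a triangle
  $abc$ and edges $aa'$, $bb'$ with $a',b'\notin\{a,b,c\}$, where
  possibly $a'=b'$. Let $R=\{aa',ac,bc,bb'\}$. Neither $aa',bc$ nor
  $ac,bb'$ is an incident pair, so a class contains at most two edges
  of $R$. The two classes containing $ab$ cover $R$, so they divide it
  into two pairs. The sequence $aa',ac,bc,bb'$ is a path in $L(G)$, so
  some two incident edges of $R$ lie in different pairs. These edges
  share a class in one of the two partitions. One of them also shares a
  class with $ab$ in that partition, so this class contains three edges
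  of $R$, a contradiction.

  Hence every triangle of $G$ has two vertices of degree two. Deleting
  two such vertices from each triangle leaves a triangle-free graph
  with a 2-cover. This graph is bipartite, because an odd cycle of
  length at least five is its own line graph and has equivalence number
  three.
\end{proof}

We can now compare $\eq(L(G))$ with $\sigma(G)$, and confirm the
conjecture from \cite{EGK10}.

\begin{corollary}\label{cor:sigma}
  Let $G$ be a connected graph. Then $\sigma(G)=\eq(L(G))$, unless $G$
  is nearly bipartite and contains a triangle. In that case
  $\sigma(G)=3$, and $\eq(L(G))=2$ if $G\neq K_3$. In particular,
  $\sigma(G)\leq\eq(L(G))+1$ for $G\neq K_3$.
\end{corollary}

\begin{proof}
  Let $k=\eq(L(G))$, and recall that $k\leq\sigma(G)$. If $k\geq 3$,
  then $\chi(G)\leq\lambda(k)$, and Proposition~\ref{prop:upper} gives
  $\sigma(G)\leq k$. So let $k\leq 2$, in which case $G$ is nearly
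  bipartite. Note that $k\leq 1$ only if $G$ is a star or $K_3$, and
  that $\sigma(G)=k$ for stars. If $G$ is bipartite, then
  $\sigma(G)\leq 2$ as $\lambda(2)=2$. Otherwise $\chi(G)=3$ and
  $\sigma(G)=3$ by Theorem~\ref{th:janzer}.
\end{proof}

McClain asked whether some minimum covering of $L(K_n)$ consists of the
out-stars of acyclic orientations (see \cite[Section 3.1]{EGK10}). To
answer this we use the theorem of Ho\c{s}ten and Morris \cite{HM99}: if
$3\leq n\leq\lambda(k)$, then there are $k$ linear orders on $[n]$ such
that for any distinct $x,y,z$, one of the orders puts $x$ before both
$y$ and $z$.

\begin{corollary}\label{cor:acyclic}
  If $G$ is not nearly bipartite, then $L(G)$ has a minimum equivalence
  covering in which each subgraph is formed by the out-stars of an
  acyclic orientation of $G$. This applies to $K_n$ for all $n\geq 4$.
\end{corollary}

\begin{proof}
  We have $k=\eq(L(G))\geq 3$, so $G$ has a proper coloring with
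  $\lambda(k)\geq 4$ colors. Take $k$ linear orders on the colors as
  above. For each order, direct every edge from its earlier color to
  its later color. The resulting $k$ acyclic orientations form an
  orientation covering.
\end{proof}

The {\em Prague dimension} $\dim X$ is the least $k$ such that $X$ is
an induced subgraph of a categorical product of $k$ complete graphs.
Equivalently, the complement of $X$ is covered by $k$ equivalence
subgraphs, with no two vertices adjacent in all of them. Poljak, Pultr
and R\"odl \cite{PPR81} proved that the Kneser graph $K(n,r)$ has
dimension $\Theta(\log\log n)$ for fixed $r\geq 2$; see also
\cite{Fur00}. Since $K(n,2)$ is the complement of $L(K_n)$,
Theorem~\ref{th:main} and the last part of Proposition~\ref{prop:upper}
give the exact value for $r=2$.

\begin{corollary}\label{cor:prague}
  If $G$ is not nearly bipartite, then $\dim\ol{L(G)}=\eq(L(G))$. In
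  particular, $\dim K(n,2)=\min\{k\mid\lambda(k)\geq n\}$ for all
  $n\geq 5$.
\end{corollary}

\section{Conclusion}

Theorem~\ref{th:main} and Proposition~\ref{prop:two} determine the
equivalence number of every line graph. Taking the first case that
applies,
$$\eq(L(G))=\begin{cases}
0 & \mbox{if $G$ has maximum degree at most one,}\\
1 & \mbox{if each component of $G$ is a star or a triangle,}\\
2 & \mbox{if $G$ is nearly bipartite,}\\
\min\{k\geq 3\mid\lambda(k)\geq\chi(G)\} & \mbox{otherwise.}
\end{cases}$$
So the value is 4 for $5\leq\chi(G)\leq 12$, it is 5 for
$13\leq\chi(G)\leq 81$, and it is 6 for $82\leq\chi(G)\leq 2646$.
Inverting (\ref{eq:lambda}) as in \cite{Jan20}, we find that as
$\chi(G)\to\infty$,
$$\eq(L(G))=\left\lceil\log\log\chi(G)+\tfrac12\log\log\log\chi(G)
+\tfrac12\log(2\pi)+o(1)\right\rceil.$$

Two questions suggest themselves. The first concerns chordal coverings.
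For $k\geq 3$, the largest chromatic number of a graph $G$ with
$\cc(L(G))\leq k$ lies between $\lambda(k)+1$ and $k2^{k+3}\lambda(k)$,
and we do not know its value. The second is whether
Corollary~\ref{cor:prague} has an analogue for $K(n,r)$ with $r\geq 3$.
There the cliques to be considered are arbitrary intersecting families
of $r$-sets, and our argument does not apply.

\end{document}
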